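\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\mN}{{\mathcal N}}
\newcommand{\mQ}{{\mathcal Q}}
\newcommand{\mY}{{\mathcal Y}}
\newcommand{\tN}{\widetilde N_*^o}
\newcommand{\pd}{\partial}
\newcommand{\ta}{{\scriptscriptstyle\parallel}}
\newcommand{\no}{{\scriptscriptstyle\perp}}
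\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essup}{ess\,sup}

\begin{document}

\title[Traces for elliptic systems by orthogonal projections]
{A priori estimates and boundary traces for non-smooth elliptic systems by orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary and self-contained proof of the theorem of Auscher and Ros\'en on boundary
traces, non-tangential maximal estimates and Fatou type convergence for complex elliptic systems
in the unit ball, under Dahlberg's large Carleson condition. The proof uses neither the Kato
square root estimate, nor functional calculus, nor maximal regularity, and it contains no stopping
time argument. The Carleson estimate behind the theorem is obtained by projecting constant vectors
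orthogonally onto local solutions and summing Pythagoras' identity over dyadic cubes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the \textit{a priori} theorem \cite[Thm.~1.1]{AR} of Auscher and
Ros\'en, whose background is described in \cite{AA,AR}. Its model is the classical fact that a
harmonic function in the upper half-space with area integral in $L_2$ has, up to a constant,
boundary values and non-tangential maximal function in $L_2$; see \cite{FS}. Size alone does not
explain this, since a function in $L_2(t\,dt)$ need not be integrable at $t=0$. The missing
cancellation is expressed by the identity $\pd_t u=\divv_{t,x}(t\nabla u)$. We shall see that
this identity survives for non-smooth systems in the form
\begin{equation}\label{eq:intro}
  \pd_t u=\divv_{t,x}(t\,\Gamma\nabla u)+\gamma\nabla u,
\end{equation}
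where $\Gamma$ is bounded on average and $|\gamma|^2\,dt\,dx/t$ is a Carleson measure, and that
it can be proved with very little.

The proof in \cite{AR} takes a different road. The system is rewritten as an evolution equation
for a perturbed Dirac operator on the sphere. Quadratic estimates for this operator are deduced
from \cite{AKM,AKM2}, which extend the solution of the Kato problem \cite{AHLMT} and rest on a
local $T(b)$ argument with stopping times (see \cite{AAM} for a streamlined version). One then
needs a holomorphic and an operator-valued functional calculus, the weighted maximal regularity
theory of \cite{AA}, representation formulas, $L_p$ off-diagonal bounds for resolvents and reverse
H\"older inequalities. The later treatments in the half-space that we know of \cite{ARR,AS,AM}
keep the quadratic estimates and the functional calculus, and the local non-tangential bounds of
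\cite{HKMP} are deduced from \cite{AA}. None of these results is used below. We rely only on
basic Hilbert and Sobolev space theory, the Fourier transform, the Hardy--Littlewood maximal
theorem and Carleson's embedding theorem.

We keep the setting of \cite{AR}. Let $n,m\ge1$, let $\bO$ be the unit ball of $\R^{1+n}$, and
write $\bx=rx$ with $x\in S^n$, and $f_r(x)=f(rx)$. We study weak solutions
$u\in W_2^{1,\mathrm{loc}}(\bO;\C^m)$ of
\begin{equation}\label{eq:system}
  \divv A\nabla u=0\quad\text{in }\bO,
\end{equation}
where $A\in L_\infty(\bO;\mathcal L(\C^{(1+n)m}))$. The dot will always denote the bilinear
product. The ellipticity assumption is that for some $\kappa>0$, for a.e.\ $r\in(0,1)$ and all
$\varphi\in C^1(\bO;\C^m)$,
\begin{equation}\label{eq:accr}
  \re\int_{S^n}A_r(\nabla\varphi)_r\cdot\overline{(\nabla\varphi)_r}\,dx
  \ge\kappa\int_{S^n}|(\nabla\varphi)_r|^2\,dx .
\end{equation}
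Pointwise accretivity is not assumed.

Let $W^o(\bx)$ be a Whitney region around $\bx$. All that matters is that, for some $c_0\in(0,1)$
and with $d=1-|\bx|$,
\[
  B(\bx,c_0d)\subset W^o(\bx)\subset\{\by\in B(\bx,d/c_0)\,;\,1-|\by|>c_0d\}.
\]
With $\tau\in(0,1)$ fixed, put
\begin{gather*}
  \tN(f)(x)=\sup_{1-\tau<r<1}\Big(\fint_{W^o(rx)}|f|^2\Big)^{1/2},\qquad
  f^*(\bx)=\essup_{W^o(\bx)}|f|,\\
  \|f\|_C^2=\sup_\Delta\frac1{|\Delta|}\iint_{(e^{-r(\Delta)},1)\Delta}
  f^*(\bx)^2\,\frac{d\bx}{1-|\bx|},\qquad
  \|f\|_{\mY}^2=\int_\bO|f|^2(1-|\bx|)\,d\bx,
\end{gather*}
where $\Delta$ ranges over the geodesic balls of $S^n$ whose radius $r(\Delta)$ is less than a
fixed small constant. Dahlberg's condition \cite{D} asks for a measurable matrix function $A_1$ on
$S^n$ such that
\begin{equation}\label{eq:carl}
  \|\E\|_C<\infty,\qquad\text{where }\E(rx)=A(rx)-A_1(x).
\end{equation}
Implicit constants depend only on $n$, $m$, $\|A\|_\infty$, $\kappa$, $\|\E\|_C$ and the
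parameters in these definitions.

\begin{thm}[Auscher--Ros\'en]\label{thm:main}
Assume \eqref{eq:accr} and \eqref{eq:carl}, and let $u$ be a weak solution of \eqref{eq:system}.
\begin{itemize}
\item[(i)] Suppose that $\|\tN(\nabla u)\|_2<\infty$.
\begin{itemize}
\item[(a)] There is $g_1\in L_2(S^n;\C^{(1+n)m})$ with $\|g_1\|_2\lesssim\|\tN(\nabla u)\|_2$ and
\[
  \lim_{r\to1}\frac1{1-r}\int_{r<|\bx|<(1+r)/2}|\nabla u(\bx)-g_1(x)|^2\,d\bx=0 .
\]
\item[(b)] The map $r\mapsto u_r$ is continuous from $(0,1)$ to $L_2(S^n;\C^m)$, and there is
$u_1\in W^1_2(S^n;\C^m)$ with $\|u_r-u_1\|_2\lesssim(1-r)\|\tN(\nabla u)\|_2$ for $r$ near $1$.
\item[(c)] For a.e.\ $x\in S^n$,
\[
  \lim_{r\to1}\fint_{W^o(rx)}\Big(|u-u_1(x)|^2+|\nabla u-g_1(x)|^2
  +|A\nabla u-(A_1g_1)(x)|^2\Big)=0 .
\]
\end{itemize}
\item[(ii)] Suppose that $\|\nabla u\|_\mY<\infty$.
\begin{itemize}
\item[(a)] The map $r\mapsto u_r$ is continuous from $(0,1)$ to $L_2(S^n;\C^m)$, and has a limit
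$u_1$ in this space as $r\to1$.
\item[(b)] The following estimates hold, the second for all $r\in(0,1)$:
\begin{align*}
  \|\tN(u)\|_2^2&\lesssim\|\nabla u\|_\mY^2+\Big|\int_{S^n}u_1\,dx\Big|^2,\\
  \|u_r\|_2^2&\lesssim r^{-(n-1)}\|\nabla u\|_\mY^2+\Big|\int_{S^n}u_1\,dx\Big|^2 .
\end{align*}
\item[(c)] For a.e.\ $x\in S^n$, $\ \lim_{r\to1}\fint_{W^o(rx)}|u-u_1(x)|^2=0$.
\end{itemize}
\end{itemize}
\end{thm}

The Fatou type limits listed in \cite[Thm.~1.1]{AR} follow from the two statements (c) by the
Cauchy--Schwarz inequality and by taking radial and tangential parts. For the full vectors
$\nabla u$ and $A\nabla u$ they are asserted there when $m=1$ or $n=1$. We need no such
restriction; in the half-space it was removed in \cite{ARR}. The rate in (i)(b) concerns the
approach to the boundary. With (ii)(b) it gives $\|u_r-u_1\|_2\le C_u(1-r)r^{-(n-1)/2}$ on all of
$(0,1)$, and for $n\ge2$ the norm $\|u_r\|_2$ can indeed blow up as $r\to0$ \cite{DG}. The
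representation formulas and solvability theorems of \cite{AR} are separate statements, which we
do not address.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Continuity of $r\mapsto u_r$ holds for every function in $W_2^{1,\mathrm{loc}}(\bO)$. Part (ii)
is proved in Section~\ref{sec:trace}, from the identity \eqref{eq:intro} as stated in
Theorem~\ref{thm:identity}. Part (i) is proved in Section~\ref{sec:gradient}, where (ii)(c) is
used for the first term in (i)(c).
\end{proof}

Several ingredients are borrowed. The conormal gradient is the basic unknown of \cite{AA,AR}.
Correcting the function $t$ to an adjoint solution $t+\psi(x)$ is the starting point of
\cite{HKMP}, where the errors are then controlled by the Kato estimate. Testing against adjoint
correctors, and writing their fluxes through potentials, is classical in homogenization
\cite{JKO}. From quantitative homogenization \cite{ASm,AKuM} come the principle that the
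additivity defect of an energy measures how correctors change between scales, and the multiscale
Poincar\'e inequality, a version of which appears in Lemma~\ref{lem:potential}. Dyadic martingales
were used for the Cauchy integral in \cite{CJS}, and averaging over dyadic grids is a device of
Garnett and Jones \cite{GJ}. Weak boundary values of the gradient in (i) go back to Kenig and
Pipher \cite{KP}, and we upgrade them by a compactness argument of a familiar type (compare
\cite{AL}). What we have not found elsewhere is Lemma~\ref{lem:projection}, which takes the place
of the $T(b)$ argument, and the resulting route to Theorem~\ref{thm:main}. The point of that lemma
is that orthogonal projections onto local solutions provide a monotone energy even though the
system is not self-adjoint.

Section~\ref{sec:prelim} collects standard estimates and Section~\ref{sec:gradient} treats (i).
The local adjoint solutions are constructed in Section~\ref{sec:local} and glued together in
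Section~\ref{sec:identity} to give \eqref{eq:intro}. Section~\ref{sec:trace} deduces (ii).
Sections~\ref{sec:local}--\ref{sec:trace} do not depend on Section~\ref{sec:gradient}.

\section{The coefficients and interior estimates}\label{sec:prelim}

We write $\mM$ for the Hardy--Littlewood maximal operator on $S^n$ or $\R^n$. On either space, if
$0\le F_\delta\in L_1^{\mathrm{loc}}$ and $F_\delta\downarrow0$ a.e.\ as $\delta\downarrow0$, then
\begin{equation}\label{eq:monotone}
  \lim_{\delta\to0}\fint_{B(x,\alpha\delta)}F_\delta=0
  \qquad\text{for a.e.\ $x$ and all }\alpha>0 .
\end{equation}
Indeed, at a common Lebesgue point of the functions $F_{1/j}$, the upper limit is at most
$F_{1/j}(x)$ for every $j$.

\begin{lem}\label{lem:coeff}
As $\epsilon\to0$ we have $\epsilon^{-1}\int_{1-\epsilon}^1\|\E_r\|_2^2\,dr\to0$, and
\begin{equation}\label{eq:Alim}
  \fint_{\bO\cap B(x,\epsilon)}|A-A_1(x)|^2\to0\qquad\text{for a.e. }x\in S^n .
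\end{equation}
Moreover $\|A_1\|_\infty\le\|A\|_\infty$, and
$\re\int_{S^n}A_1Z\cdot\overline Z\ge\kappa\|Z\|_2^2$ whenever $Z=b\,\vec n+\nabla_S\psi$ with
$b\in L_2(S^n;\C^m)$ and $\psi\in W^1_2(S^n;\C^m)$. Here $\vec n$ is the radial unit vector and
$\nabla_S$ the tangential gradient.
\end{lem}

\begin{proof}
Since $|\E|\le\E^*$ a.e., the function
$F_\delta(x)=\int_{1-\delta}^1|\E(rx)|^2(1-r)^{-1}dr$ is integrable on $S^n$ for small $\delta$.
The first limit follows by dominated convergence, and the second from \eqref{eq:monotone} at
Lebesgue points of $A_1$. In particular $A_r\to A_1$ in $L_2$ along a sequence $r\to1$ for which
\eqref{eq:accr} holds and $\|A_r\|_\infty\le\|A\|_\infty$. If $b$ and $\psi$ are smooth, the
function $sx\mapsto r\psi(x)+(s-r)b(x)$, cut off near the origin, has gradient $Z$ at $s=r$.
Insert it in \eqref{eq:accr}, let $r\to1$, and conclude by density.
\end{proof}

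Integration of \eqref{eq:accr} in $r$ gives G\aa rding's inequality
\begin{equation}\label{eq:garding}
  \re\int_\bO A\nabla\varphi\cdot\overline{\nabla\varphi}\ge\kappa\int_\bO|\nabla\varphi|^2
\end{equation}
for compactly supported $\varphi\in W^1_2(\bO;\C^m)$. This implies Caccioppoli's inequality: if
$\divv(A\nabla v-F)=0$ near the support of a real $\eta\in C_0^\infty(\bO)$, then
\begin{equation}\label{eq:cacc}
  \|\eta\nabla v\|_2\lesssim\|v\nabla\eta\|_2+\|\eta F\|_2 .
\end{equation}
To see it, put $X=\nabla(\eta v)$ and $Y=v\nabla\eta$. Testing with $\eta^2\bar v$ gives
$\int(A(X-Y)-\eta F)\cdot\overline{(X+Y)}=0$, and \eqref{eq:garding} then yields
$\|X\|_2\lesssim\|Y\|_2+\|\eta F\|_2$.

\begin{lem}\label{lem:interior}
Let $u$ solve \eqref{eq:system} and let $c$ be its mean over $\{|\bx|<1/2\}$. Then
\[
  \|u_r-c\|_2^2\lesssim r^{-(n-1)}\ln\Big(\frac2{1-r}\Big)\,\|\nabla u\|_\mY^2,\qquad 0<r<1 .
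\]
In particular $\|u-c\|_{L_2(\bO)}\lesssim\|\nabla u\|_\mY$.
\end{lem}

\begin{proof}
For $r=1/2$ use the trace and Poincar\'e inequalities. For $r>1/2$ integrate $\pd_su_s$ over
$(1/2,r)$ and use the Cauchy--Schwarz inequality. For $r<1/2$ we use Widman's hole filling
\cite{W}. Let $I(r)=\int_{|\bx|<r}|\nabla u|^2$. By \eqref{eq:cacc} and Poincar\'e's inequality on
an annulus, $I(r)\le C(I(2r)-I(r))$ for $r\le1/4$. Hence
$I(r)\lesssim r^\delta\|\nabla u\|_\mY^2$ for some $\delta>0$ and all $r\le1/2$. When
$r/2\le s\le r\le1/2$, it follows that
\[
  \|u_s-u_r\|_2\lesssim\big(r^{1-n}I(r)\big)^{1/2}\lesssim r^{(1-n+\delta)/2}\|\nabla u\|_\mY ,
\]
and it remains to sum over dyadic radii.
\end{proof}

\section{Almost everywhere convergence of the gradient}\label{sec:gradient}

At almost every boundary point, a solution as in (i) blows up to a solution of a constant
coefficient system with the Cauchy data of a linear function. Such a solution is linear, and this
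forces convergence of the gradient.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
(1) \emph{Weak traces.} Let $g=\nabla u$ and $N=\tN(g)$. A point $\by$ lies in $W^o(\bz)$ whenever
$|\bz-\by|<c_0(1-|\by|)/2$. So for $f\ge0$, $x\in S^n$ and small $\epsilon$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
  \int_{U_\epsilon}f\lesssim\int_{U_{2\epsilon}}\Big(\fint_{W^o(\bz)}f\Big)d\bz,
\end{equation}
where $U_\epsilon$ stands for either $\bO\cap B(x,\epsilon)$ or $\{1-\epsilon<|\by|<1\}$. Thus
\begin{equation}\label{eq:gbounds}
  \fint_{\bO\cap B(x,\epsilon)}|g|^2\lesssim\mM(N^2)(x),\qquad
  \frac1\epsilon\int_{1-\epsilon}^1\|g_r\|_2^2\,dr\lesssim\|N\|_2^2 .
\end{equation}
In particular $g\in L_2(\bO)$, so that (ii) applies to $u$. Moreover, along a sequence
$\epsilon_j\to0$ the averages $\epsilon^{-1}\int_{1-\epsilon}^1g_r\,dr$ converge weakly in $L_2$
to some $g_1$ with $\|g_1\|_2\lesssim\|N\|_2$. Since $|\pd_ru_r|\le|g_r|$, the functions $u_r$
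converge to some $u_1$ at the rate stated in (b). As $\nabla_Su_r$ is the tangential part of
$rg_r$, we find that $\nabla_Su_1$ is the tangential part of $g_1$. This proves (b).

Let $X$ be any of the divergence free vector fields $(Ag)^\alpha$ or
$g_i^\alpha e_k-g_k^\alpha e_i$, where $1\le\alpha\le m$ and $0\le i,k\le n$, and let $X_1$ be the
same expression formed with $A_1$ and $g_1$. By Lemma~\ref{lem:coeff} and \eqref{eq:gbounds},
$\epsilon^{-1}\int_{1-\epsilon}^1\|\E_rg_r\|_1\,dr\to0$. Test $\divv X=0$ with
$\varphi(\by)\min(1,(1-|\by|)/\epsilon_j)$, where $\varphi\in C^\infty(\R^{1+n})$. In the limit we
get $\int_\bO X\cdot\nabla\varphi=\int_{S^n}(X_1\cdot\vec n)\varphi$. The same formula holds for
constant fields, so
\begin{equation}\label{eq:green}
  \int_\bO(X-X_1(x))\cdot\nabla\varphi=\int_{S^n}\big((X_1(y)-X_1(x))\cdot y\big)\varphi(y)\,dy .
\end{equation}

(2) \emph{Blow-up.} Fix a Lebesgue point $x$ of $g_1$ and of $A_1g_1$ at which \eqref{eq:Alim}
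holds and $\mM(N^2)(x)<\infty$. Almost every $x$ qualifies. Let $\mathbf H=\{\by\,;\,\by\cdot x<0\}$
and
\[
  G_\epsilon(\by)=\big(1_\bO\,(g-g_1(x))\big)(x+\epsilon\by),\qquad\by\in\R^{1+n}.
\]
By \eqref{eq:gbounds}, $\limsup_{\epsilon\to0}\fint_{|\by|<R}|G_\epsilon|^2$ is bounded
independently of $R$. Any weak limit $G$ in $L_2^{\mathrm{loc}}(\R^{1+n})$, along a sequence
$\epsilon\to0$, is therefore a tempered distribution, and it vanishes outside $\mathbf H$.

Apply \eqref{eq:green} to $\epsilon^{-n}\varphi((\cdot-x)/\epsilon)$ with $\varphi\in C_0^\infty$.
The right hand side tends to $0$ because $x$ is a Lebesgue point. Also, the mean of
$|(A-A_1(x))g|$ over $\bO\cap B(x,R\epsilon)$ tends to $0$ by \eqref{eq:Alim} and
\eqref{eq:gbounds}. We conclude that
\[
  \curl G=0,\qquad\divv A_1(x)G=0\qquad\text{in all of }\R^{1+n}.
\]
Rescaling \eqref{eq:garding} and using \eqref{eq:Alim} gives G\aa rding's inequality for the
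constant matrix $A_1(x)$ on $C_0^\infty(\mathbf H)$, hence on $C_0^\infty(\R^{1+n})$ by
translation. By Plancherel's theorem, the map $z\mapsto\xi\cdot A_1(x)(\xi\otimes z)$ is
invertible on $\C^m$ for each real $\xi\ne0$. Away from $\xi=0$ the first equation says that
$\widehat G=\xi\otimes z$ for a distribution $z$, and the second then gives $z=0$. So $G$ is a
polynomial. It vanishes on a half-space, hence $G=0$. Thus $G_\epsilon\to0$ weakly in
$L_2^{\mathrm{loc}}$.

(3) \emph{Strong convergence.} Take a ball whose closure lies in $\mathbf H$. For small $\epsilon$
write $G_\epsilon=\nabla v_\epsilon$ there, with $v_\epsilon$ of mean zero. By Rellich's theorem,
$v_\epsilon\to0$ in $L_2$. With $A_\epsilon(\by)=A(x+\epsilon\by)$ we have
\[
  \divv(A_\epsilon\nabla v_\epsilon-F_\epsilon)=0,\qquad F_\epsilon=(A_1(x)-A_\epsilon)g_1(x),
\]
and $F_\epsilon\to0$ in $L_2$ by \eqref{eq:Alim}. The rescaled inequality \eqref{eq:cacc} shows
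that $G_\epsilon\to0$ in $L_2^{\mathrm{loc}}(\mathbf H)$. For $\epsilon=1-r$ small, the sets
$(W^o(rx)-x)/\epsilon$ stay in a compact subset of $\mathbf H$. Hence
$\fint_{W^o(rx)}|g-g_1(x)|^2\to0$, and the limit for $Ag$ follows from \eqref{eq:Alim}. Together
with (ii)(c), this proves (c).

Finally, by \eqref{eq:fubini} the quantity in (a) is at most a constant times
\[
  \sup_{2r-1<s<1}\int_{S^n}\fint_{W^o(sx)}
  \Big(|g(\by)-g_1(x)|^2+|g_1(\by/|\by|)-g_1(x)|^2\Big)d\by\,dx .
\]
The first term tends to $0$ by dominated convergence, with majorant $2N^2+2|g_1|^2$. The second
does so for every $g_1\in L_2$, by density of the continuous functions.
\end{proof}

\section{Local adjoint solutions}\label{sec:local}

\subsection{Local coordinates}
Let $\rho:\R^n\to S^n$ be an inverse stereographic projection, taking $B(0,1)$ to a hemisphere,
and let $\Theta(t,x)=e^{-t}\rho(x)$. If $u$ solves \eqref{eq:system}, then $v=u\circ\Theta$ solves
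$\divv a\nabla v=0$ in $\R^{1+n}_+$, where
\[
  a=|\det\Theta'|\,(\Theta')^{-1}(A\circ\Theta)(\Theta')^{-T}.
\]
Let $a_0(x)$ be the same expression formed with $\Theta'(0,x)$ and $A_1(\rho(x))$. From now on
$\nabla$ and $\divv$ act in $(t,x)$, and vectors are split as $Z=(Z_\no,Z_\ta)$ into their $t$ and
$x$ parts. We work in
\[
  \Omega=(0,1)\times B(0,6).
\]
All points and cubes below stay in a fixed bounded set. There $a$ and $a_0$ are bounded, and
$|a-a_0|\lesssim|\E\circ\Theta|+t$. By Lemma~\ref{lem:coeff}, for every cube $Q$,
\begin{equation}\label{eq:flataccr}
  \re\int_Qa_0Z\cdot\overline Z\gtrsim\int_Q|Z|^2,\qquad
  Z=(b,\nabla_x\psi),\quad b\in L_2(Q;\C^m),\ \psi\in H^1_0(Q;\C^m).
\end{equation}
Replacing $Z$ by $\overline Z$ shows that the transpose $a_0^T$ also satisfies \eqref{eq:flataccr}.

We call $\gamma$ a \emph{Carleson function} if
\[
  \int_0^r\int_{B(x,r)}|\gamma(t,y)|^2\,\frac{dy\,dt}t\lesssim r^n
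\]
for all boxes under consideration. Functions defined on $\Omega$ are extended by zero. Let
$W(t,x)$ be the ball with centre $(t,x)$ and radius $c_1t$, where $c_1$ is so small that
$\Theta(W(t,x))\subset W^o(\Theta(t,x))$. By \eqref{eq:carl},
\begin{equation}\label{eq:flatcarl}
  \omega(t,x)=\essup_{W(t,x)}|a-a_0|\quad\text{is a Carleson function.}
\end{equation}

\subsection{The construction}
Cubes $Q\subset\R^n$ are open and parallel to the axes, with side $\ell(Q)\le1$. Bisection divides
$Q$ into $2^n$ children $Q'$, and $\mD(Q)$ consists of $Q$ and all its descendants. If a function
$f_Q$ on $Q$ is given for each cube, then $f_Q'$ denotes the function on $Q$ which equals $f_{Q'}$
on each child $Q'$.

\begin{defn}\label{defn:N}
Consider the fields $p=(c,\nabla_x\psi)$, with $c\in\C^m$ and $\psi\in W^1_2(Q;\C^m)$, for which
$q=a_0^Tp$ satisfies $\divv_xq_\ta=0$ in $Q$. In other words, $tc+\psi(x)$ solves the system with
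coefficients $a_0^T$ in $\R\times Q$. We denote by $\mN(Q)$ the space of the corresponding
conormal gradients $h=(q_\no,p_\ta)$.
\end{defn}

Taking $\psi=0$ in \eqref{eq:flataccr} shows that the block $(a_0^T)_{\no\no}$ has a bounded
inverse. Hence $p$ and $q$ are recovered from $h$ by multiplication with bounded matrix functions
which do not depend on $Q$. It follows that $\mN(Q)$ is a closed subspace of
$L_2(Q;\C^{(1+n)m})$. Clearly, restriction maps $\mN(Q)$ into $\mN(Q')$.

\begin{prop}\label{prop:local}
Let $e\in\C^m$ be a unit vector. To each cube $Q$ one can associate $h_Q\in\mN(Q)$ and
$w_Q=(\psi_Q,k_Q)\in L_2(Q;\C^m\times\C^{nm})$ such that
\[
  h_Q=(e-\divv_xk_Q,\nabla_x\psi_Q),\qquad\int_Q|h_Q|^2\lesssim|Q|,
\]
and
\begin{equation}\label{eq:packing}
  \sum_{R\in\mD(Q)}\int_R\Big(|h_R-h_R'|^2+\frac{|w_R|^2}{\ell(R)^2}\Big)\lesssim|Q| .
\end{equation}
\end{prop}

This is the combination of the next two lemmas, in which $\xi_0=(e,0)$.

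\begin{lem}\label{lem:projection}
There are $h_Q\in\mN(Q)$ with $\fint_Qh_Q=\xi_0$, $\fint_Q|h_Q|^2\lesssim1$ and
\[
  \sum_{R\in\mD(Q)}\int_R|h_R-h_R'|^2\lesssim|Q| .
\]
\end{lem}

\begin{proof}
(1) Define a square matrix function $H_Q$ on $Q$ by letting $H_Q\xi$ be the orthogonal projection
of the constant function $\xi\in\C^{(1+n)m}$ onto $\mN(Q)$. By orthogonality,
\[
  M_Q:=\fint_QH_Q=\fint_QH_Q^*H_Q,\qquad 0\le M_Q\le I .
\]
We claim that $M_Q\gtrsim I$. Let $\mK=\{(c,\nabla_x\psi)\,;\,c\in\C^m,\ \psi\in H^1_0(Q;\C^m)\}$.
Given $\xi$, the Lax--Milgram lemma and \eqref{eq:flataccr} provide $p\in(0,\xi_\ta)+\mK$ with
$\fint_Q|p|^2\lesssim|\xi|^2$ and
\[
  \int_Q\big(a_0^Tp-(\xi_\no,0)\big)\cdot\overline Z=0\qquad\text{for all }Z\in\mK .
\]
For $q=a_0^Tp$ this says that $\divv_xq_\ta=0$ and $\fint_Qq_\no=\xi_\no$. So $h=(q_\no,p_\ta)$
belongs to $\mN(Q)$ and has mean $\xi$. The claim follows from
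\[
  |\xi|^2=\fint_Qh\cdot\overline\xi=\fint_Qh\cdot\overline{H_Q\xi}
  \lesssim|\xi|\,\big(M_Q\xi\cdot\overline\xi\big)^{1/2}.
\]

(2) The function $H_Q'\xi$ is the orthogonal projection of $\xi$ onto $\bigoplus_{Q'}\mN(Q')$, and
this space contains $\mN(Q)$. By Pythagoras' theorem,
\[
  D_Q:=\fint_Q(H_Q'-H_Q)^*(H_Q'-H_Q)=\fint_QM_Q'-M_Q .
\]
With Hilbert--Schmidt norms, we therefore have
\begin{align*}
  \fint_Q|H_Q'-H_Q|^2&=\fint_Q\tr M_Q'-\tr M_Q,\\
  \fint_Q|M_Q'-M_Q|^2&=\fint_Q|M_Q'|^2-|M_Q|^2-2\tr(M_QD_Q).
\end{align*}
Here $\tr(M_QD_Q)\ge0$, as both matrices are non-negative. So the numbers
$\mu_Q=\tr M_Q+|M_Q|^2$, which lie in $[0,2(1+n)m]$, satisfy
\[
  \int_Q\big(|H_Q'-H_Q|^2+|M_Q'-M_Q|^2\big)\le\sum_{Q'}\mu_{Q'}|Q'|-\mu_Q|Q| .
\]
The right hand side telescopes when summed over successive generations, and we obtain
\begin{equation}\label{eq:telescope}
  \sum_{R\in\mD(Q)}\int_R\big(|H_R'-H_R|^2+|M_R'-M_R|^2\big)\le2(1+n)m\,|Q| .
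\end{equation}

(3) Put $h_Q=H_QM_Q^{-1}\xi_0$. By (1), it has mean $\xi_0$ and $\fint_Q|h_Q|^2\lesssim1$. On a
child $Q'$,
\[
  h_Q-h_{Q'}=(H_Q-H_{Q'})M_Q^{-1}\xi_0+H_{Q'}M_Q^{-1}(M_{Q'}-M_Q)M_{Q'}^{-1}\xi_0 .
\]
Since the inverses are bounded and $\fint_{Q'}|H_{Q'}|^2\lesssim1$, the lemma follows from
\eqref{eq:telescope}.
\end{proof}

\begin{lem}\label{lem:potential}
The functions of Lemma~\ref{lem:projection} can be written as
$h_Q=(e-\divv_xk_Q,\nabla_x\psi_Q)$, where $w_Q=(\psi_Q,k_Q)$ satisfies
$\sum_{R\in\mD(Q)}\ell(R)^{-2}\int_R|w_R|^2\lesssim|Q|$.
\end{lem}

\begin{proof}
Let $\beta_Q$ be the smallest constant such that
\[
  \Big|\int_Q(h_Q-\xi_0)\cdot F\Big|\le\beta_Q\,\ell(Q)\,\|\nabla_xF\|_{L_2(Q)},
  \qquad F\in W^1_2(Q;\C^{(1+n)m}).
\]
Poincar\'e's inequality gives $\beta_Q^2\lesssim|Q|$. Write
$h_Q-\xi_0=(h_Q-h_Q')+(h_Q'-\xi_0)$. The first term has mean zero on $Q$, so Poincar\'e's
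inequality applies to it. For the second we use the definition of $\beta_{Q'}$ on each child and
the Cauchy--Schwarz inequality. As $\ell(Q')=\ell(Q)/2$, the result is
\[
  \beta_Q\le C\|h_Q-h_Q'\|_{L_2(Q)}+\frac12\Big(\sum_{Q'}\beta_{Q'}^2\Big)^{1/2}.
\]
Let $\Sigma_j$ be the sum of $\beta_R^2$ over the first $j$ generations of $\mD(Q)$. Squaring and
summing gives $\Sigma_j\le C|Q|+\frac12\Sigma_{j+1}$, while $\Sigma_{j+1}\le\Sigma_j+C|Q|$. Hence
$\sum_{R\in\mD(Q)}\beta_R^2\lesssim|Q|$.

It remains to find $k_Q$ and $\psi_Q$ with $L_2(Q)$ norms at most $\beta_Q\ell(Q)$. The Riesz
representation theorem gives such a $k_Q$ with
$\int_Q((h_Q)_\no-e)\cdot F=\int_Qk_Q\cdot\nabla_xF$ for all $F\in W^1_2(Q;\C^m)$. Let $\psi_Q$ be
the potential of $(h_Q)_\ta$ with mean zero. Let $f$ be a finite $\C^m$-valued combination of the
Neumann eigenfunctions of $Q$, which are products of cosines. Its normal derivative vanishes on
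$\pd Q$, and $\|\nabla_x^2f\|_2=\|\Delta f\|_2$ by orthogonality. Thus
\[
  \Big|\int_Q\psi_Q\cdot\Delta f\Big|=\Big|\int_Q(h_Q)_\ta\cdot\nabla_xf\Big|
  \le\beta_Q\,\ell(Q)\,\|\Delta f\|_2 .
\]
The functions $\Delta f$ are dense among those of mean zero, so
$\|\psi_Q\|_2\le\beta_Q\ell(Q)$.
\end{proof}

\section{The transversal derivative as a divergence}\label{sec:identity}

\begin{thm}\label{thm:identity}
There are matrix functions $\Gamma$ and $\gamma$ on $\Omega$ such that every weak solution of
$\divv a\nabla v=0$ in $\Omega$ satisfies
\begin{equation}\label{eq:identity}
  \pd_tv=\divv(t\,\Gamma\nabla v)+\gamma\nabla v
\end{equation}
in the sense of distributions. Here $\gamma$ is a Carleson function, and
\begin{equation}\label{eq:Gamma}
  \fint_{B(x,t)}|\Gamma(t,y)|^2\,dy\lesssim1\qquad\text{for a.e.\ $t$ and all }x .
\end{equation}
\end{thm}

\begin{proof}
It suffices to treat one component $e\cdot\pd_tv$, with $e$ a standard basis vector of $\C^m$.

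(1) \emph{The identity above one cube.} Take $h_Q$ and $w_Q$ from Proposition~\ref{prop:local},
let $p_Q$ and $q_Q$ correspond to $h_Q$ as in Definition~\ref{defn:N}, and set
\[
  \Phi_Q=t\,(p_Q)_\no+\psi_Q,\qquad K_Q=t\,(q_Q)_\ta+k_Q .
\]
Since $(p_Q)_\no$ is constant and $\divv_x(q_Q)_\ta=0$, we have
\[
  p_Q=\nabla\Phi_Q,\qquad q_Q=(e-\divv_xK_Q,\ \pd_tK_Q).
\]
We compute $q_Q\cdot\nabla v=p_Q\cdot a_0\nabla v$ in two ways:
\begin{align*}
  q_Q\cdot\nabla v&=e\cdot\pd_tv+\pd_t(K_Q\cdot\nabla_xv)-\divv_x(K_Q\cdot\pd_tv),\\
  p_Q\cdot a_0\nabla v&=\divv(\Phi_Q\cdot a\nabla v)+p_Q\cdot(a_0-a)\nabla v .
\end{align*}
The dot contracts the indices that two factors have in common. The first formula holds for smooth
$v$, because the mixed second derivatives cancel, and then for all
$v\in W_2^{1,\mathrm{loc}}$ by approximation. The second is the equation for $v$, tested with
$\Phi_Q$ times a test function. Hence, in $\Omega\cap(\R\times Q)$,
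\begin{equation}\label{eq:onecube}
  e\cdot\pd_tv=\divv(T_Q\nabla v)+p_Q\cdot(a_0-a)\nabla v,
\end{equation}
where $T_Q(t,x)$ is the linear map
$Z\mapsto\Phi_Q\cdot aZ+(-K_Q\cdot Z_\ta,\ K_Q\cdot Z_\no)\in\C^{1+n}$.

Put $\delta_Q=|h_Q-h_Q'|+(|w_Q|+|w_Q'|)/\ell(Q)$ on $Q$, and $\delta_Q=0$ elsewhere. For
$t\approx\ell(Q)$ and $x$ in a child $Q'$,
\begin{equation}\label{eq:T}
  |T_Q|\lesssim t\,\big(|h_Q|+|w_Q|/\ell(Q)\big),\qquad|T_Q-T_{Q'}|\lesssim t\,\delta_Q .
\end{equation}
By \eqref{eq:packing},
\begin{equation}\label{eq:delta}
  \sum_{R\in\mD(Q)}\int\delta_R^2\lesssim|Q| .
\end{equation}

(2) \emph{Gluing.} For $\sigma\in\R^n/\Z^n$ and $j\ge0$, let $\mD_j^\sigma$ be the set of cells of
the lattice $\sigma+2^{-j}\Z^n$, and consider the overlapping family
\begin{equation}\label{eq:family}
  \mQ_j^\sigma=\bigcup_{\nu\in\{0,2^{-j-1}\}^n}\mD_j^{\sigma+\nu}.
\end{equation}
The centres $x_Q$ of its cubes form the lattice $\sigma+2^{-j-1}\Z^n$. Choose non-negative
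$\theta\in C_0^\infty(1/2,2)$ and $\zeta\in C_0^\infty((-1,1)^n)$ with
$\sum_{j\in\Z}\theta(2^jt)=1$ and $\sum_{z\in\Z^n}\zeta(x-z)=1$. The functions
\[
  \eta_Q(t,x)=\theta(2^jt)\,\zeta(2^{j+1}(x-x_Q)),\qquad Q\in\mQ_j^\sigma,\ j\ge0,
\]
form a partition of unity on $\Omega$, with $|\nabla\eta_Q|\lesssim1/t$. Multiply
\eqref{eq:onecube} by $\eta_Q$ and sum. This gives \eqref{eq:identity} for $e\cdot\pd_tv$, with
$\Gamma^\sigma=t^{-1}\sum_Q\eta_QT_Q$ and $\gamma^\sigma=\gamma_1^\sigma+\gamma_2^\sigma$, where
\[
  \gamma_1^\sigma Z=\sum_Q\eta_Q\,p_Q\cdot(a_0-a)Z,\qquad
  \gamma_2^\sigma Z=-\sum_Q\nabla\eta_Q\cdot T_QZ .
\]

Let $b=1_\Omega\sum_Q\eta_Q(|h_Q|+|w_Q|/\ell(Q))$. By Proposition~\ref{prop:local},
$\fint_{B(x,t)}b(t,y)^2dy\lesssim1$. As $|\Gamma^\sigma|\lesssim b$, we have \eqref{eq:Gamma} for
$\Gamma^\sigma$. Next, $|\gamma_1^\sigma|\lesssim|a-a_0|\,b$. Averaging over Whitney balls as in
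\eqref{eq:fubini} and using \eqref{eq:flatcarl}, we get for $r\le1$
\[
  \int_0^r\int_{B(x,r)}|\gamma_1^\sigma|^2\,\frac{dy\,dt}t
  \lesssim\int_0^{2r}\int_{B(x,2r)}\omega(t,y)^2\Big(\fint_{W(t,y)}b^2\Big)\frac{dy\,dt}t
  \lesssim r^n .
\]
Both bounds are uniform in $\sigma$.

To estimate $\gamma_2^\sigma$, let $2^{-j-1}<t<2^{-j}$ and $x\in R'\subset R$, where
$R\in\mD_{j+1}^\sigma$ and $R'\in\mD_{j+2}^\sigma$. Only the cubes of $\mQ_j^\sigma$ and
$\mQ_{j+1}^\sigma$ which contain $x$ contribute at $(t,x)$. Those of $\mQ_j^\sigma$ all have $R$
as a child. Those of $\mQ_{j+1}^\sigma$, one of which is $R$, all have $R'$ as a child. Since
$\sum_Q\nabla\eta_Q=0$, we may replace $T_Q$ by $T_Q-T_{R'}$ in $\gamma_2^\sigma$, and
\eqref{eq:T} yields
\begin{equation}\label{eq:gamma2}
  |\gamma_2^\sigma(t,x)|^2\lesssim\sum_{Q\in\mQ_j^\sigma\cup\mQ_{j+1}^\sigma}\delta_Q(x)^2 .
\end{equation}

(3) \emph{Averaging over grids.} The cubes in \eqref{eq:gamma2} do not belong to one dyadic grid,
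so we average in $\sigma$ before using \eqref{eq:delta}. Let $\mathbf E_J$ denote the mean over
$\sigma$ in the finite group $2^{-J}\Z^n/\Z^n$. Fix a ball $B(x,r)$ meeting $B(0,6)$, with $r\le1$.
Put $d(Q)=\int\delta_Q^2$ if $Q$ meets $B(x,r)$ and $\ell(Q)\le2r$, and $d(Q)=0$ otherwise. For
$j<J$, each shift $\sigma\mapsto\sigma+\nu$ in \eqref{eq:family} permutes the group. Therefore
\begin{align*}
  \int_{2^{1-J}<t<r}\int_{B(x,r)}|\mathbf E_J\gamma_2^\sigma|^2\,\frac{dy\,dt}t
  &\lesssim\mathbf E_J\sum_{0\le j<J}\ \sum_{Q\in\mQ_j^\sigma}d(Q)\\
  &=2^n\,\mathbf E_J\sum_{0\le j<J}\ \sum_{Q\in\mD_j^\sigma}d(Q)\lesssim r^n .
\end{align*}
In the last step we applied \eqref{eq:delta}, for each $\sigma$, to the maximal cubes of
$\bigcup_j\mD_j^\sigma$ which meet $B(x,r)$ and have side at most $2r$.

Thus $\mathbf E_J\Gamma^\sigma$ and $\mathbf E_J\gamma^\sigma$ satisfy the identity, and they obey
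the required bounds on $\Omega\cap\{t>2^{1-J}\}$, uniformly in $J$. Let $\Gamma$ and $\gamma$ be
weak limits in $L_2^{\mathrm{loc}}(\Omega)$ along a subsequence $J\to\infty$. The identity is
affine in $(\Gamma,\gamma)$ and the bounds define closed convex sets, so all of them pass to the
limit.
\end{proof}

\section{Traces and non-tangential maximal estimates}\label{sec:trace}

We shall use Carleson's embedding theorem \cite[Ch.~II, \S2]{St} in the following form: if
$\gamma$ is a Carleson function on $\Omega$, then
\begin{equation}\label{eq:embedding}
  \iint_\Omega|\gamma(t,x)|^2\Big(\fint_{B(x,2t)}|f|\Big)^2\,\frac{dx\,dt}t\lesssim\|f\|_2^2,
  \qquad f\in L_2(\R^n).
\end{equation}
In the next result, the equation enters only through Theorem~\ref{thm:identity}.

\begin{prop}\label{prop:trace}
Let $v$ be a weak solution of $\divv a\nabla v=0$ in $\Omega$ with
\[
  \|v\|_\Omega^2:=\iint_\Omega\big(t|\nabla v|^2+|v|^2\big)\,dx\,dt<\infty,
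\]
and write $v_t=v(t,\cdot)$. There are functions $v_0$ and $F_t\ge0$, $0<t\le1$, on $\R^n$, with
$\|v_0\|_2+\|F_1\|_2\lesssim\|v\|_\Omega$ and $F_t\downarrow0$ a.e.\ as $t\downarrow0$, such that
\begin{equation}\label{eq:pointwise}
  \Big(\fint_{B(x,\alpha t)}|v_t-c|^2\Big)^{1/2}
  \le C_\alpha\fint_{B(x,3\alpha t)}\big(|v_0-c|+F_t\big)
\end{equation}
for all $\alpha\ge1$, $|x|<2$, $0<t<1/\alpha$ and $c\in\C^m$.
\end{prop}

\begin{proof}
(1) \emph{The trace as a distribution.} By the Cauchy--Schwarz inequality, $v$,
$t\Gamma\nabla v$ and $\gamma\nabla v$ are integrable on $\Omega$. For scalar
$\varphi\in C_0^\infty((-1,1)\times B(0,6))$, put
\[
  \Lambda(\varphi)=\iint_\Omega\big(-v\,\pd_t\varphi+t(\Gamma\nabla v)\cdot\nabla\varphi
  -(\gamma\nabla v)\varphi\big)\,dx\,dt .
\]
By \eqref{eq:identity}, $\Lambda(\varphi)=0$ if $\varphi$ vanishes near $t=0$. Fix
$\chi\in C_0^\infty(-1,1)$ with $\chi=1$ on $[-1/2,1/2]$. If merely $\varphi(0,\cdot)=0$, then
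$\Lambda(\varphi)=\Lambda(\chi(t/\epsilon)\varphi)\to0$ as $\epsilon\to0$, because
$\chi(t/\epsilon)\varphi$ and its gradient stay bounded. Hence
$\Lambda(\varphi)=\langle v_0,\varphi(0,\cdot)\rangle$ for a distribution $v_0$ on $B(0,6)$.

(2) \emph{The trace is in $L_2$.} Fix an even $\phi\in C_0^\infty(B(0,1))$ with $\phi\ge0$ and
$\int\phi=1$, and let
\[
  P_tf(x)=\int f(x-tz)\phi(z)\,dz,\qquad\widetilde P_tf(x)=-\int f(x-tz)\,z\,\phi(z)\,dz .
\]
Let $f\in C_0^\infty(B(0,4))$ and $G_t=(2t\pd_tP_tf,\ t\nabla_xP_tf)$. Then
\[
  \pd_tP_t^2f=2\divv_xP_t\widetilde P_tf,\qquad t\nabla P_t^2f=P_tG_t .
\]
The kernels defining $\widetilde P_tf$ and $G_t$ are dilates of test functions with mean zero, so
Plancherel's theorem gives
\[
  \int_0^\infty\big(\|\widetilde P_tf\|_2^2+\|G_t\|_2^2\big)\frac{dt}t\lesssim\|f\|_2^2 .
\]
Moreover, by Jensen's inequality and \eqref{eq:Gamma}, for any $G\in L_2(\R^n)$,
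\begin{equation}\label{eq:GammaP}
  \int|\Gamma(t,\cdot)|^2|P_tG|^2\le\int P_t\big(|\Gamma(t,\cdot)|^2\big)|G|^2\lesssim\|G\|_2^2 .
\end{equation}
Take $\varphi=\chi(t)P_t^2f$ in $\Lambda$. After an integration by parts in $x$ in the first term,
\begin{align*}
  |\langle v_0,f\rangle|\lesssim{}&\iint_\Omega|\nabla v|
  \Big(|P_t\widetilde P_tf|+|\Gamma|\,|P_tG_t|+|\gamma|\,|P_t^2f|\Big)\\
  &+\iint_{\Omega\cap\{t>1/2\}}\big(|v|+|\Gamma|\,|\nabla v|\big)|P_t^2f| .
\end{align*}
The three terms in the first parenthesis have norm $\lesssim\|f\|_2$ in $L_2(dx\,dt/t)$, by the two
preceding estimates and \eqref{eq:embedding}. The last integral is handled by \eqref{eq:GammaP}.
Thus $|\langle v_0,f\rangle|\lesssim\|v\|_\Omega\|f\|_2$, and $v_0$ is an $L_2$ function on
$B(0,4)$. We redefine it to be zero outside this ball.

(3) \emph{The functions $F_t$.} Let $F_t=S_t+I_t$, where, with integration restricted to
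$(s,y)\in\Omega$,
\[
  S_t(z)^2=\iint_{|y-z|<4s,\ s<t}|\nabla v|^2\,\frac{dy\,ds}{s^{n-1}},\qquad
  I_t(z)=\iint_{|y-z|<s<t}|\gamma|\,|\nabla v|\,\frac{dy\,ds}{s^n}.
\]
By Fubini's theorem, $\|S_1\|_2\lesssim\|v\|_\Omega$. For $f\ge0$, Fubini's theorem and
\eqref{eq:embedding} give
\[
  \int I_1f\lesssim\iint_\Omega|\nabla v|\,|\gamma|\Big(\fint_{B(y,s)}f\Big)dy\,ds
  \lesssim\|v\|_\Omega\|f\|_2 .
\]
So $\|F_1\|_2\lesssim\|v\|_\Omega$, and $F_t\downarrow0$ wherever $F_1$ is finite.

(4) \emph{The pointwise estimate.} Fix $|x|<3$ and $0<t<1$, and take
$\varphi(s,y)=\chi(s/t)\,t^{-n}\phi((x-y)/t)$. Then $\Lambda(\varphi)=P_tv_0(x)$. The first term of
$\Lambda(\varphi)$, namely $\lambda=-\iint_\Omega v\,\pd_s\varphi$, is an average of $v$ over
$U=(t/2,t)\times B(x,t)$ against a weight of integral $1$ and size $O(t^{-1-n})$. By the Poincar\'e
and trace inequalities on $U$,
\[
  \fint_{B(x,t)}|v_t-\lambda|^2\lesssim t^{1-n}\iint_U|\nabla v|^2\lesssim\inf_{B(x,t)}S_t^2 .
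\]
The other two terms of $\Lambda(\varphi)$ give, by Fubini's theorem,
\begin{align*}
  |P_tv_0(x)-\lambda|
  &\lesssim t^{-n}\int_0^t\int_{B(x,t)}\Big(\frac st|\Gamma|+|\gamma|\Big)|\nabla v|\,dy\,ds\\
  &\lesssim\fint_{B(x,2t)}\iint_{|y-z|<s<t}\Big(\frac st|\Gamma|+|\gamma|\Big)|\nabla v|
  \,\frac{dy\,ds}{s^n}\,dz\lesssim\fint_{B(x,2t)}F_t .
\end{align*}
In the last step we used the Cauchy--Schwarz inequality and the bound
$t^{-2}\iint_{|y-z|<s<t}|\Gamma|^2s^{1-n}\,dy\,ds\lesssim1$, which follows from \eqref{eq:Gamma}.
Finally $|P_tv_0(x)-c|\lesssim\fint_{B(x,t)}|v_0-c|$. Adding the three estimates, we obtain
\[
  \Big(\fint_{B(x,t)}|v_t-c|^2\Big)^{1/2}\lesssim\fint_{B(x,2t)}\big(|v_0-c|+F_t\big).
\]
Now \eqref{eq:pointwise} follows on covering $B(x,\alpha t)$ by $O(\alpha^n)$ balls of radius $t$
with centres in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $c$ be the constant of Lemma~\ref{lem:interior} and $v=(u-c)\circ\Theta$, so that
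$\|v\|_\Omega\lesssim\|\nabla u\|_\mY$. We use \eqref{eq:pointwise} twice. With the constant $0$, it
gives
\begin{equation}\label{eq:max}
  \sup_{0<t<1/\alpha}\Big(\fint_{B(x,\alpha t)}|v_t|^2\Big)^{1/2}
  \le C_\alpha\,\mM(|v_0|+F_1)(x),\qquad|x|<2,
\end{equation}
and the maximal function on the right has $L_2$ norm $\lesssim\|\nabla u\|_\mY$. With the constant
$v_0(x)$, together with \eqref{eq:monotone} and Lebesgue's differentiation theorem, it gives
\begin{equation}\label{eq:ae}
  \lim_{t\to0}\fint_{B(x,\alpha t)}|v_t-v_0(x)|^2=0\qquad\text{for a.e. }|x|<2 .
\end{equation}
For $f\ge0$ and $t<1$ we have $\int_{B(0,1)}f\le\int_{B(0,2)}\big(\fint_{B(x,t)}f\big)dx$. Taking
$f=|v_t|^2$ and using \eqref{eq:max}, we get
$\|v_t\|_{L_2(B(0,1))}\lesssim\|\nabla u\|_\mY$ for $0<t<1$. Taking $f=|v_t-v_0|^2$, we get
\[
  \int_{B(0,1)}|v_t-v_0|^2
  \le2\int_{B(0,2)}\fint_{B(x,t)}\Big(|v_t(y)-v_0(x)|^2+|v_0(y)-v_0(x)|^2\Big)dy\,dx .
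\]
This tends to $0$ with $t$: the first term by \eqref{eq:max}, \eqref{eq:ae} and dominated
convergence, and the second by continuity of translations in $L_2$.

We return to the ball. If $\alpha$ is large enough, then for $|x|<1$ and $\epsilon=1-r$ small, the
set $\Theta^{-1}(W^o(r\rho(x)))$ has measure $\approx\epsilon^{1+n}$ and is contained in
\[
  \{(t,y)\,;\,\epsilon/\alpha<t<\alpha\epsilon,\ |y-x|<\alpha t\}.
\]
So \eqref{eq:max} and \eqref{eq:ae} control the Whitney averages near the boundary. The remaining
averages in $\tN(u-c)$ are $\lesssim\|u-c\|_{L_2(\bO)}\lesssim\|\nabla u\|_\mY$. Apply all this to
two charts $\rho$ which take $B(0,1)$ to opposite hemispheres, and define
$u_1=c+v_0\circ\rho^{-1}$ on each of them. We obtain (a), (c) and
\[
  \|\tN(u-c)\|_2+\sup_{1/2\le r\le1}\|u_r-c\|_2\lesssim\|\nabla u\|_\mY .
\]
The case $r=1$ shows that $|c|\lesssim\|\nabla u\|_\mY+|\int_{S^n}u_1\,dx|$. With
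Lemma~\ref{lem:interior} for $r<1/2$, this proves (b).
\end{proof}

\end{document}
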